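\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb{K}}\newcommand{\LL}{\mathbb{L}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathbf{m}}\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Taut}{Taut}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\pr}{pr}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
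\newtheorem{conj}[prop]{Conjecture}

\title[Integral motivic decompositions in arbitrary rank]{Integral motivic decompositions of moduli spaces of vector bundles of arbitrary rank on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(r,L)$ be the moduli space of stable bundles of rank $r$ on a curve, with fixed determinant of degree $d$ prime to $r$. We express its integral Chow motive through symmetric products and the Jacobian, for all $r$ and $d$. The formula holds at every prime, and over $\ZZ$ after adding an explicit summand. This summand is necessary in large genus if $d\not\equiv\pm1$ and $2d\not\equiv\pm1 \pmod r$. We obtain direct sum decompositions over $\ZZ$ for $M(4,L)$, and for $M(r,L)\times(\PP^1)^n$ in every rank when $d\equiv\pm1$ and $n$ is large.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective geometrically connected curve of genus $g\ge2$ over a field $\KK$, with a rational point $o$. Fix coprime integers $r\ge2$ and $d$, and a line bundle $L$ of degree $d$. Write $N$ for the moduli space of stable bundles of rank $r$ and degree $d$. The bundles with determinant $L$ form a subvariety $M=M(r,L)$ of dimension $\delta=(r^2-1)(g-1)$. One expects $M$ to be built from the symmetric products $C_k$ and the Jacobian $J$. Lee \cite{Lee} found such a description in rank $2$, and G\'omez and Lee found one in rank $3$.

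\begin{theo}\cite[Theorem 1.3]{GL}\label{GL3}
The motivic Poincar\'e polynomial of $M(3,L)$ equals
$$[C_{g-1}\times C_{g-1}]\LL^{3g-3}+\sum [C_{k_1}\times C_{k_2}](\LL^{k_1+2k_2}+\LL^{8g-8-2k_1-3k_2}),$$
where either $k_1+k_2<2g-2$, or $k_1+k_2=2g-2$ and $k_1<g-1$.
\end{theo}

\begin{conj}\cite[Conjecture 1.8]{GL}\label{GLconj}
The motive $h(M)$ is a direct sum of Tate twists of motives of products of the varieties $C_k$ and $J$.
\end{conj}

Fu, Hoskins and Pepin Lehalleur lifted the formulas in ranks $2$ and $3$ to isomorphisms of rational Chow motives, and proved that $h(N)\cong h(M)\otimes h(J)$ rationally \cite{FHP1,FHP2}. Ghosh and Saha extended the rank $2$ formula to families \cite{GS}. These arguments use Kimura's nilpotence theorem \cite{Ki}, which requires rational coefficients. In higher rank there is also the problem of removing the signs from the known formula, which is raised in \cite[\S1.1]{FHP2}.

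In this paper we treat all ranks, with integer coefficients. Del Ba\~no's formula \eqref{bano} writes the class of $M$ as an explicit polynomial
$$\Phi\in\ZZ[\LL,C_1,\dots,C_{g-1},J]$$
which depends only on $g,r,d$. Write $\Phi=\Phi^+-\Phi^-$ by separating the positive and negative coefficients. We regard $\Phi^\pm$ as Chow motives, reading sums as direct sums. In rank $3$ the polynomial $\Phi$ is the class in Theorem \ref{GL3}, and $\Phi^-=0$.

\begin{theo}\label{main}
Let $r\ge2$ and $d$ be any coprime integers.\\
(1) For every prime $\ell$, we have $h(M)\oplus\Phi^-\cong\Phi^+$ with coefficients in $\ZZ_{(\ell)}$.\\
(2) With coefficients in $\ZZ$, we have
$$h(M)\oplus\Phi^-\oplus h(J^{r-1}\times\PP^\delta)\cong\Phi^+\oplus h(J^{r-1}\times\PP^\delta).$$
(3) With coefficients in $\ZZ$, we have $h(N)\cong h(M)\otimes h(J)$.
\end{theo}

In degree one, the case considered in \cite{GL}, Conjecture \ref{GLconj} holds integrally in every rank after multiplying by projective lines.

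\begin{theo}\label{degone}
Let $d\equiv\pm1\pmod r$. For $n$ large in terms of $g$ and $r$, the polynomial $(1+\LL)^n\Phi$ has nonnegative coefficients, and $h(M\times(\PP^1)^n)$ is isomorphic over $\ZZ$ to the corresponding direct sum.
\end{theo}

\begin{theo}\label{rank4}
Let $r=4$. Then $\Phi^-=0$ and $h(M(4,L))\cong\Phi$ over $\ZZ$. The summands are twists of $C_a\times C_b\times C_c$, $C_a\times C_b\times J$ and $C_a\times J^2$ with $a,b,c<g$, with multiplicities given by \eqref{four}.
\end{theo}

One would like to remove the common summand from Theorem \ref{main}(2). This is impossible for most degrees, because of an obstruction in $(\ZZ/(r-d))^\times/\{\pm1\}$. The first case is $(r,d)=(7,2)$.

\begin{theo}\label{obstruction}
Let $2\le d\le (r-2)/2$, and let $C$ be a very general complex curve of genus $g\ge r-d$. Then Conjecture \ref{GLconj} is false with integer coefficients. Moreover $h(M)\oplus\Phi^-\not\cong\Phi^+$ over $\ZZ$.
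\end{theo}

The method is as follows. We consider the correspondences obtained from Chern classes of universal objects, and call them tautological. For a very general curve they realize all integral Hodge classes. Our main step is to show that the homologically trivial ones are nilpotent, without inverting any integer. We then show that $h(M)$ is cut out by a tautological projector. This reduces the problem to lattices with an action of the symplectic group. These lattices are tilting modules, so their characters determine them at every prime.

Section 2 collects known results. Section 3 contains the nilpotence theorem. Theorems \ref{main}, \ref{degone}, \ref{rank4} and \ref{obstruction} are proved in Sections 4, 5, 6 and 7. Section 8 says what is left open.

\medskip
\noindent\textbf{Notation}. Chow groups and cohomology have integer coefficients unless stated otherwise. Our convention is $\Hom(h(Y)\otimes\LL^i,h(X)\otimes\LL^j)=\CH^{\dim Y+i-j}(Y\times X)$. The projection along $C$ is denoted by $\pi$. We put $\qn n=q^{-n/2}-q^{n/2}$, $[n]_j=\qn{nj}/\qn j$ and $[n]=[n]_1$.

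\section{Preliminaries}

\subsection{Very general curves}

We call $C$ \emph{very general} if $\KK\subset\CC$ and the Mumford--Tate group of $V=H^1(C(\CC))$ is $G=GSp(V)$. It suffices to prove Theorems \ref{main}--\ref{rank4} for such curves.

Indeed, let $O$ be $\KK$ in characteristic $0$, and a Cohen ring of $\KK$ otherwise. The triple $(C,o,L)$ has a versal deformation over a power series ring over $O$, and all the varieties in these theorems extend to smooth projective schemes over this ring. The generic fibre descends to a finitely generated field of characteristic $0$ which dominates the moduli space of curves. It is therefore very general for a suitable complex embedding. Specialization along a regular system of parameters \cite[\S20.3]{Fu} preserves diagonals and compositions, hence isomorphisms of motives.

From now on $C$ is very general. The rational Hodge structures generated by $V$ are then the representations of $G_\QQ$.

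\subsection{Characters and del Ba\~no's formula}

Let $q$ be the character of $\LL$. Write $[X]$ for the character of $H^*(X,\QQ)$, and $\overline X=q^{-\dim X/2}[X]$. The representation ring of $G$ is the polynomial ring over $\ZZ[q^{\pm1}]$ on $\Lambda^1V,\dots,\Lambda^gV$. By Macdonald's formula $[C_n]=\sum_{a+c\le n}q^c\Lambda^aV$, it is also the polynomial ring on $[C_1],\dots,[C_{g-1}],[J]$.

Put $T_0=1$ and $T_m(u+u^{-1})=u^m+u^{-m}$ for $m\ge1$. Put $w_i=q^{i+1/2}+q^{-i-1/2}$, so that $w_i-w_j=\qn{i-j}\qn{i+j+1}$. Let $\alpha_j^{\pm1}$ be the weights of $Sp(V)$ on $V$. Define
\begin{equation}\label{f}
f(w)=\prod_{j=1}^g(w+\alpha_j+\alpha_j^{-1})=\sum_{m=0}^gf_mT_m(w)=\overline J+(w-w_0)p(w).
\end{equation}
Here $f_m=q^{-(g-m)/2}\Lambda^{g-m}V$, and $p=\sum_{m=0}^{g-1}x_mT_m$ with $x_m=\overline{C_{g-1-m}}$. The last equality in \eqref{f} restates the decomposition of the zeta function in \cite[Proposition 1.7]{GL}. Put
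$$v_n=\frac{f(w_0)}{\qn1}\prod_{i=1}^{n-1}\frac{f(w_i)}{w_i-w_0}.$$
Del Ba\~no's formula \cite[Theorem 4.11]{Ba} gives
\begin{equation}\label{bano}
\overline N=\qn1\sum_{n_1+\dots+n_s=r}(-1)^{s-1}v_{n_1}\cdots v_{n_s}\prod_{j=1}^{s-1}\frac{q^{(n_j+n_{j+1})\{-(n_1+\dots+n_j)d/r\}}}{1-q^{n_j+n_{j+1}}},
\end{equation}
where $\{\cdot\}$ is the fractional part. We define $\Phi=q^{\delta/2}\overline N/\overline J$, written in terms of $q=\LL$, $[C_1],\dots,[C_{g-1}]$ and $[J]$. We will see in Section 4 that $\Phi=[M]$ lies in the representation ring. As $\Phi$ is regular at $q=0$, it is a polynomial. Its monomials involve at most $r-1$ varieties.

\subsection{Tilting lattices}

A \emph{tilting lattice} is a $G$-stable direct summand of a finite direct sum of Tate twists of lattices $H^*(J^s)=\Lambda(V^{\oplus s})$. We use two known facts.

(T1) In every characteristic, $\Lambda(V^{\oplus s})$ is a tilting module for $Sp(V)$. Its invariants are generated by the divided powers of the quadratic invariants, namely the theta classes $\theta_i$ and the mixed classes $\theta_{ij}$ \cite{AR}. The latter also follows from the double centralizer theorem of \cite{AR}, by which the invariants form the $Sp_{2s}$-module generated by the lowest weight vector $1$. As this holds modulo every prime, the divided powers generate the invariants over $\ZZ$.

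(T2) Over a field, tilting modules are determined by their characters. The dimension of the space of maps between two of them depends on the characters and not on the field \cite[II.4.13, II.E.6]{Ja}.

A \emph{block} is a lattice $\Lambda^{a_1}V\otimes\dots\otimes\Lambda^{a_s}V\otimes\LL^j$ with $0\le a_i\le g$. Note that $\Lambda^{2g-a}V\cong\Lambda^aV\otimes\LL^{g-a}$. Each irreducible representation $\sigma$ of $G_\QQ$ is the highest constituent of a unique block $B_\sigma$, in which it has multiplicity one.

Let $P$ be a tilting lattice, let $\Sigma$ be the set of constituents of $P_\QQ$, and put $E=\End_G(P)$. Then $E\otimes\QQ$ is a product of matrix algebras over $\QQ$ indexed by $\Sigma$. Taking determinants gives a map
$$\det\colon(E\otimes\widehat\ZZ)^\times\longrightarrow(\widehat\ZZ^\times/\{\pm1\})^\Sigma.$$
The next statement is an instance of the theory of genera of lattices (cf. \cite{Jac}).

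\begin{prop}\label{genus}
Let $Q$ be a tilting lattice with the same character as $P$.\\
(1) For each prime $\ell$ there is a $G$-map $P\to Q$ with determinant prime to $\ell$.\\
(2) If the above map $\det$ is surjective, then $P\cong Q$. This is the case if $B_\sigma$ is a direct summand of $P$ for every $\sigma\in\Sigma$.
\end{prop}
\begin{proof}
By (T2) there is an isomorphism modulo $\ell$, and every $G$-map modulo $\ell$ lifts. This gives (1).

For (2), identify $P_\QQ$ with $Q_\QQ$. By (1), $Q=\alpha P$ for a finite id\`ele $\alpha$ of $E\otimes\QQ$. Multiply $\alpha$ on the left by an element of $(E\otimes\QQ)^\times$ and on the right by an element of $(E\otimes\widehat\ZZ)^\times$, so that all its determinants become $1$. Strong approximation for special linear groups then allows us to take $\alpha$ rational. Finally, scaling $B_\sigma$ by $u\in\widehat\ZZ^\times$ has determinant $u$ at $\sigma$, and otherwise affects only lower constituents. The last assertion follows by triangularity.
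\end{proof}

\subsection{Localization with integer coefficients}

Let $\Omega=\ZZ[t_1,\dots,t_s][(t_i-t_j)^{-1}:i\ne j]$. Expanding in the region $|t_1|\gg\dots\gg|t_s|$ and taking the constant term gives an additive map $\CT\colon\Omega\to\ZZ$. On polynomials it is evaluation at $0$.

\begin{lemm}\label{loc}
Let $S$ be a smooth variety and $\cL_1,\dots,\cL_s$ line bundles on $C\times S$. Let $Y$ be a smooth $\mathbb G_m^s$-stable open subset of a relative Quot scheme of $\bigoplus\cL_i$. After extension of scalars to $\Omega$, the equivariant fundamental class satisfies
$$[Y]=\sum_{Y'}\iota_*\big([Y']/e(N_{Y'/Y})\big),$$
where $Y'$ runs over the components of the fixed locus.
\end{lemm}
\begin{proof}
Embed the Quot scheme in a relative Grassmannian of $\bigoplus\pi_*\cL_i(no)$. Locally over $S$, the standard affine coordinates have weights $t_i-t_j$. Hence the normal Euler classes are invertible over $\Omega$. Also, each non-fixed point has a stable neighbourhood with an invertible function of weight $t_i-t_j\ne0$, and this weight kills the equivariant Chow groups of every stable subscheme of the neighbourhood. By excision, $[Y]$ comes from the fixed locus over $\Omega$. The self-intersection formula determines its components.
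\end{proof}

\section{Symmetric products of curves}

\subsection{Tautological correspondences}

A \emph{product} will mean a variety $X=C_{n_1}\times\dots\times C_{n_s}$. It has universal divisors $\cD_i\subset C\times X$. A \emph{tautological line bundle} is a tensor product of some $\cO(\sum a_i\cD_i)$, $a_i\in\ZZ$, with a line bundle from $C$.

Let $R(X)\subset\CH^*(X)$ be the subring generated by the Chern classes of $R\pi_*\cL$, for $\cL$ tautological. It contains $c_1(\cL|_{o\times X})$. Let $\Taut(X)$ be the sum of the groups $\pr_*R(X\times Z)$ over all products $Z$. These are subrings, stable under pull-back and push-forward along projections.

The diagonal of $C_n$ is the zero scheme of the canonical section of $\pi_*(\cO(\cD')|_{\cD})$. Hence
\begin{equation}\label{diag}
[\Delta_{C_n}]=c_n\big(R\pi_*\cO(\cD')-R\pi_*\cO(\cD'-\cD)\big).
\end{equation}
So tautological correspondences form a tensor category. A \emph{tautological motive} is the image of a tautological projector on a finite direct sum of twists of motives of products.

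An \emph{addition map} between products has the form $(D_j)_j\mapsto(\sum_ja_{ij}D_j+b_io)_i$ with $a_{ij},b_i\ge0$. Pull-back along it preserves $R$, so its graph is tautological. We call it a \emph{merging map} if each $D_j$ is used exactly once and all $b_i$ vanish.

We also need Beauville's formula \cite{Be}, valid in every rank $r\ge1$:
\begin{equation}\label{beauville}
[\Delta_N]=c_{\dim N}\big(-R\pi_*(\cE_1^\vee\otimes\cE_2)\big).
\end{equation}
Here $\cE_1,\cE_2$ are universal bundles on the two factors. The formula holds integrally by Porteous' formula. Indeed, on the degeneracy scheme there is locally a fibrewise nonzero map $\cE_1\to\cE_2$. Such a map is an isomorphism, so this scheme is the reduced diagonal. The class in brackets has rank $\dim N-1$, so the right side does not change if it is tensored with a line bundle.

\begin{lemm}\label{jac}
(1) The motive $h(J)$ is tautological. The identity of $h(C_n)$ factors tautologically through a sum of twists of $h(C_g)$.\\
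(2) For a product $X$, the lattice $H^*(X)$ is tilting, and every integral Hodge class comes from $R(X)$.
\end{lemm}
\begin{proof}
Let $\cP$ be the Poincar\'e bundle on $C\times J$, normalized at $o$, and let $a_n\colon C_n\to J$ be the Abel--Jacobi map. The bundles $a_n^*\cP$ and $\cO(\cD-no)$ differ by a line bundle on $C_n$ whose Chern class is in $R(C_n)$. Expanding \eqref{diag} therefore writes the identity of $h(C_n)$ as a sum of compositions
$$\beta\circ a_n^*\circ c_i\circ a_{n*}\circ\alpha,\qquad c_i=c_i(-R\pi_*(\cP_1^\vee\otimes\cP_2)),$$
where $\alpha,\beta$ are multiplications by classes in $R(C_n)$.

Since $a_g$ is birational, $a_{g*}a_g^*=1$. The correspondences $a_n^*c_ia_{g*}$ and $a_g^*a_{n*}$ are pull-backs of $c_i$ and of $[\Delta_J]=c_g$, so they are tautological. This proves (1), the projector for $h(J)$ being $a_g^*a_{g*}$.

Take the tensor product of these expressions over the $s$ factors of $X$. It exhibits $H^*(X)$ as a summand of a sum of twists of $H^*(J^s)$. It also writes any integral Hodge class as $\sum\beta\cdot a^*\gamma$, with $\beta\in R(X)$ and $\gamma$ an integral Hodge class on $J^s$. In cohomology,
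$$c(-R\pi_*\cP_i)=e^{\theta_i},\qquad c(-R\pi_*(\cP_i\otimes\cP_j))=e^{\theta_i+\theta_{ij}+\theta_j}.$$
So (2) follows from (T1).
\end{proof}

\subsection{A normal form}

Let $X,Y$ be products. Choose a factor $C_a$ of $X$ with divisor $\cD$ and a factor $C_b$ of $Y$ with divisor $\cD'$. For $1\le j\le\min(a,b)$, obtain $X_j$ by replacing $C_a$ with $C_{a-j}$, and $Y_j$ by replacing $C_b$ with $C_j\times C_{b-j}$. Define
$$\iota_j\colon X_j\times Y_j\to X\times Y,\qquad(D,A,A')\mapsto(D+A,A+A').$$
We abbreviate $\pi_*(\cL|_A)$ to $\cL^{[A]}$.

\begin{lemm}\label{interaction}
For a tautological line bundle $\cL$ on $C\times X\times Y$, the Chern classes of positive degree of $\cL(\cD)^{[\cD']}-\cL^{[\cD']}$ lie in $\sum_j\iota_{j*}R(X_j\times Y_j)$.
\end{lemm}
\begin{proof}
Put $S=X\times Y$. Let $Q\to S$ be the Quot scheme of length $b$ quotients $\cO\oplus\cL\to\cT$. It is smooth of relative dimension $2b$, and the support map $Q\to C_b\times S$ is proper. Let $\mathbb G_m$ scale $\cL$ with weight $t$.

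The equivariant Euler class of the rank $b$ bundle $\pi_*\cT(\cD)$ pushes forward to a class of degree $0$ on $C_b\times S$, that is, to an integer $c$. The fixed quotients are $\cO_A\oplus\cL|_{A'}$ with $(A,A')\in C_j\times C_{b-j}$. Write $\sigma_j(A,A')=A+A'$, and write $e_{\pm t}$ for the Euler class of a bundle of weight $\pm t$. Lemma \ref{loc} gives
$$c=\sum_{j=0}^b\sigma_{j*}\frac{c_j(\cO(\cD)^{[A]})\;e_t(\cL(\cD)^{[A']})}{e_t(\cL(A)^{[A']})\;e_{-t}(\cL^{-1}(A')^{[A]})}.$$
Restrict this to the graph of the projection $S\to C_b$. Restriction commutes with $\sigma_{j*}$, since $\sigma_j$ is finite and flat. The term $j=0$ becomes $\sum_ic_i(\cL(\cD)^{[\cD']}-\cL^{[\cD']})t^{-i}$. For $j\ge1$, the factor $c_j(\cO(\cD)^{[A]})$ is the class of the locus $A\le\cD$ in $X\times Y_j$. This locus is $X_j\times Y_j$, or is empty if $j>a$. Now compare the coefficients of $t^{-i}$ for $i>0$.
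\end{proof}

\begin{prop}\label{normal}
Every class in $\Taut(X\times Y)$ is a sum of classes $(\phi,\psi)_*(\alpha\boxtimes\beta)$. Here $X',A$ are products, $\phi\colon X'\times A\to X$ is an addition map, $\psi\colon A\to Y$ is a merging map, $\alpha\in R(X')$ and $\beta\in R(A)$.
\end{prop}
\begin{proof}
By absorbing the auxiliary product $Z$ into $X$, it suffices to treat $R(X\times Y)$. Write a tautological line bundle as $\cL_0\cL_X\cL_Y$, where $\cL_0$ comes from $C$ and the other two factors involve the divisors of $X$ and of $Y$. In $K$-theory,
$$\cL_X\cL_Y=\cL_X+\cL_Y-1+(\cL_X-1)(\cL_Y-1).$$
The last term is an integral combination of classes $\cL\cdot(\cO(\cD)-1)(1-\cO(-\cD'))$, whose direct images are the classes in Lemma \ref{interaction}. By the Whitney and projection formulas, every class in $R(X\times Y)$ is a sum of exterior products and of classes in the groups $\iota_{j*}R(X_j\times Y_j)$, for the various choices of factors. We conclude by induction on $\dim X$.
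\end{proof}

\subsection{Nilpotence}

Fix $n$. Call a morphism \emph{negligible} if it factors tautologically through a sum of twists of products of dimension less than $n$. Between motives of $n$-dimensional products, a negligible morphism acts as zero on $H^{n,0}$.

For a composition $\mu$ of $n$ put $C_\mu=\prod C_{\mu_i}=C^n/S_\mu$.

\begin{lemm}\label{schur}
Let $\gamma$ be an $n$-cycle on $C_\mu\times_{C_n}C_\nu$. If it acts as zero on $H^{n,0}$, then it is negligible.
\end{lemm}
\begin{proof}
The components of the fibre product are the graphs of pairs of merging maps, and are indexed by $S_\mu\backslash S_n/S_\nu$. So its $n$-cycles form the group $\Hom_{S_n}(P^\mu,P^\nu)$, where $P^\mu=\ZZ[S_n/S_\mu]$. This identification respects composition, as one checks over the locus of reduced divisors in $C_n$.

The action on $H^{n,0}(C_\mu)=\Hom_{S_n}(P^\mu,H^{1,0}(C)^{\otimes n}\otimes\mathrm{sgn})$ is the natural one. By Schur--Weyl duality, its kernel has rank $\sum_{\lambda_1>g}K_{\lambda\mu}K_{\lambda\nu}$, where $\lambda$ runs over partitions and $K_{\lambda\mu}$ is the Kostka number.

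Green's codeterminants \cite{Gr} form a $\ZZ$-basis of $\Hom_{S_n}(P^\mu,P^\nu)$ which consists, for each $\lambda$, of $K_{\lambda\mu}K_{\lambda\nu}$ maps factoring through $P^\lambda$. Those with $\lambda_1>g$ are negligible by Lemma \ref{jac}(1). They span a saturated sublattice of the kernel of full rank, hence the whole kernel.
\end{proof}

\begin{theo}\label{nil}
A homologically trivial tautological endomorphism of a tautological motive is nilpotent.
\end{theo}
\begin{proof}
Let $u$ be such an endomorphism of a sum of twists of products of dimension at most $n$. We use induction on $n$, the case $n=0$ being clear.

Consider an entry $h(Y)\otimes\LL^i\to h(X)\otimes\LL^j$ of $u$ with $\dim X=\dim Y=n$, and one term $(\phi,\psi)_*(\alpha\boxtimes\beta)$ of its normal form. It factors tautologically through the product of those factors of $A$ which $\phi$ uses. Since $\dim A=n$, it is negligible unless $\phi$ uses all of them. In that case, comparing degrees of divisors shows that $\phi$ does not involve $X'$ and is a merging map $A\to X$. The term is then an integer multiple of the push-forward of $\beta$ along $A\to X\times Y$, and $\beta$ has degree $i-j$.

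Thus the entry is negligible if $i<j$. If $i=j$, it is a cycle on $X\times_{C_n}Y$ plus a negligible morphism, so it is negligible by Lemma \ref{schur}. Modulo negligible morphisms, $u$ therefore strictly lowers the twist.

Hence some power $u^k$ factors as $ab$ through products of dimension less than $n$. By induction $(bua)^e=0$ for some $e$. Then $u^{(k+1)e+k}=a(bua)^eb=0$.
\end{proof}

\begin{coro}\label{lift}
Tautological motives with the same character are isomorphic over $\ZZ_{(\ell)}$ for every prime $\ell$. If their cohomologies are isomorphic $G$-lattices, they are isomorphic over $\ZZ$.
\end{coro}
\begin{proof}
By Proposition \ref{genus}(1) there are $G$-maps in both directions whose composites are an integer $k$ prime to $\ell$. In the second case take $k=1$. Lift them by Lemma \ref{jac}(2). By Theorem \ref{nil}, the composites of the lifts differ from $k$ by nilpotents.
\end{proof}

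\section{Arbitrary rank and degree}

\subsection{Integration over the moduli space}

Choose $a,b$ with $ar+b(d+r-rg)=1$. For a family $\cS$ of bundles of rank $r$ and degree $d$, put
$$\cS^\circ=\cS\otimes(\det\cS_o)^{-a}\otimes(\det R\pi_*\cS)^{-b}.$$
This does not change when $\cS$ is tensored with a line bundle from the base. We take a universal bundle with $\cE=\cE^\circ$.

We extend the definitions of $R(X)$ and $\Taut(X)$ to varieties $X$ which also have factors $N$. We now use all the bundles obtained from the universal bundles and tautological line bundles by tensor products, duals and determinants. The auxiliary varieties $Z$ are still products of symmetric products.

The next result follows the Quot scheme approach of Marian and Oprea \cite{Ma,MO} and the localization argument of \cite{GP}. The point is that no denominators occur.

\begin{prop}\label{abel}
There are finitely many products $Z$, classes $\kappa_Z\in R(Z)\otimes\Omega$, and sums $\cS_Z$ of $r$ equivariant tautological line bundles on $C\times Z$, with the following property. For every polynomial in Chern classes $\gamma(\cE)\in R(N\times X)$, we have
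$$\pr_{X*}\gamma(\cE)=\sum_Z\CT\,\pr_{X*}\big(\kappa_Z\,\gamma(\cS_Z^\circ)\big).$$
\end{prop}
\begin{proof}
Choose $s>r^3g$ with $sd\equiv-1\pmod r$. We consider bundles $F$ of rank $s$, whose degree is fixed by the condition $\chi(E,F)=1$ for $E\in N$. Call $F$ \emph{good} if it has no subsheaf $E'$ of rank $r'<r$ and slope greater than $d/r$. This is an open condition. For such a subsheaf,
$$\chi(E',F/E')\le(r'-s)/r+r'^2(g-1)<0.$$
The stack of pairs $E'\subset F$ has dimension $-\chi(F,F)+\chi(E',F/E')$, which is less than the dimension of the stack of bundles $F$. So a good $F$ exists over $\CC$.

After a twist of degree zero, $\det F$ is a power of $\cO(o)$. Then $F$ is trivial on the affine curve $C\setminus o$. Hence it is the kernel of a surjection
$$W=\cO(no)^{\oplus s}\longrightarrow\cT=\bigoplus_{i=1}^s\cO_{n_io},$$
and by increasing $n$ we may assume that all $n_i\ge2g-1$. Let $U\subset\Hom(W,\cT)$ be the open set of surjections $\lambda$. It has a $\KK$-point with good kernel, since $\KK$ is infinite.

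Let $Y$ be the smooth open part of the Quot scheme of subsheaves $E\subset W$ of rank $r$ and degree $d$ defined by $H^1(E^\vee\otimes W)=0$. Let $\cS$ be the universal subsheaf. Each $\lambda$ gives a section of the vector bundle $B=\pi_*\mathcal Hom(\cS,\cT)$.

If $E\subset\ker\lambda$, then $E^\vee((n-2g+1)o)$ is generically generated by sections, so $E\in Y$. The zero scheme of $\lambda$ is thus the whole Quot scheme of $\ker\lambda$, and these schemes form a proper family over $U$. Let $\mathbf Z(\lambda)$ be the localized top Chern class \cite[\S14.1]{Fu}. The class
$$I=\pr_{X*}\big(\gamma(\cS^\circ)\cap(\mathbf Z(\lambda)\times[X])\big)$$
is the restriction of a class on $U\times X$. So it is independent of $\lambda\in U(\KK)$.

Suppose first that $\ker\lambda$ is good. Then all its subsheaves of rank $r$ and degree $d$ are stable, and every nonzero map from $E\in N$ to $\ker\lambda$ is injective. Such maps exist because $\chi(E,\ker\lambda)=1$. In particular $H^1(E^\vee\otimes W)=0$ for all $E\in N$.

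The stable part of $Y$ is open in the projective bundle $\PP(\pi_*(\cE^\vee\otimes W))$ over $N$, and $\cS=\cE(-1)$ there. The bundle $B$ and its section extend to the projective bundle without acquiring new zeros. The extension is a pull-back twisted by $\cO(1)$, and its rank $\chi(E,W)-1$ is the fibre dimension. Hence $\mathbf Z(\lambda)$ pushes forward to $[N]$, and $I=\pr_{X*}\gamma(\cE)$.

Now take $\lambda$ diagonal, so that it is invariant under $\mathbb G_m^s$. The fixed points of its zero scheme are the subsheaves $\bigoplus\cO((n-n_i)o-D_i)$, the sum being over $r$ of the indices. They form products $Z$. Each $Z$ is cut out regularly in a fixed component $Y'$ of $Y$ by the fixed part of $B$. Apply the Gysin map of the zero section of $B$ to Lemma \ref{loc}. The excess intersection formula gives the required expression for $I$, with $\kappa_Z=e(B^{\mathrm{mov}})/e(N_{Y'/Y})$. This class lies in $R(Z)\otimes\Omega$, because the tangent bundle of $Y$ has class $R\pi_*(\cS^\vee\otimes(W-\cS))$.
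\end{proof}

Consequently push-forward along $N$ preserves tautological classes. Apply Proposition \ref{abel} to $\Delta_N=\Delta_N\circ\Delta_N$, using \eqref{beauville}, and expand in the $t_i$. This factors the identity of $h(N)$ tautologically through a sum of twists of the $h(Z)$. So $h(N)$ is a tautological motive. It follows that Theorem \ref{nil} applies to $\Taut(N\times N)$, and that every integral Hodge class on $N\times N$ is tautological.

\subsection{Fixing the determinant}

The class \eqref{beauville} restricts to zero on $M\times M$, so $M$ needs a separate argument. Put $P=\mathrm{Pic}^d(C)\cong J$. The map $\det\colon N\to P$ is smooth.

\begin{lemm}\label{extend}
The restriction $\CH^\delta(N\times N)\to\CH^\delta(N\times_PN)$ is surjective.
\end{lemm}
\begin{proof}
For a smooth variety $Y$ over $P$, consider the restriction $\rho_Y\colon\CH^*(N\times Y)\to\CH^*(N\times_PY)$. Let $Q$ be the Quot scheme of subsheaves of $\cO(no)^{\oplus r}$ of rank $r$ and degree $d$, with $n$ large. Its Bia{\l}ynicki-Birula decomposition \cite{Bi} filters it by closed subsets whose differences $Q_Z$ are affine bundles over products $Z=\prod_{i=1}^rC_{n_i}$, where $\sum n_i=rn-d$. The projections are maps over $P$.

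Some $n_i$ is at least $2g-1$. So $Z$ is a projective bundle over $P\times Z'$, where $Z'$ is the product of the other factors. Hence $\rho_Z$ is surjective.

Let $\Gamma_Z$ be the closure of the graph of $Q_Z\to Z$. Pull a class $\gamma$ on $N\times Z$ back to $N\times\Gamma_Z$ and push it forward to $N\times Q$. Since $N\to P$ is flat, its image under $\rho_Q$ comes from a class on $N\times_P\overline{Q_Z}$ which extends the flat pull-back of $\rho_Z(\gamma)$. By excision and homotopy invariance, $\rho_Q$ is surjective. The same then holds for the open subset $Q^s$ of stable bundles.

Finally, $Q^s$ is open in the projective bundle $\PP(\pi_*\cE^\vee(no)^{\oplus r})$ over $N$. Evaluation at $\delta+1$ points of $C$ shows that its complement has codimension greater than $\delta$ in each fibre, when $n$ is large. The projective bundle formula finishes the proof.
\end{proof}

\begin{prop}\label{Mtaut}
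The motive $h(M)$ is tautological, and $H^*(N)\cong H^*(M)\otimes H^*(J)$ as integral Hodge structures.
\end{prop}
\begin{proof}
Let $i\colon M\to N$ be the inclusion. Choose $\eta\in\CH^\delta(N\times N)$ which restricts to the diagonal on $N\times_PN$. Then $\eta|_{M\times N}$ is a right inverse of $i^*\colon h(N)\to h(M)$. The Leray--Hirsch theorem gives the second assertion.

Choose a tautological $\eta'$ homologous to $\eta$, and put $u=\eta'|_{N\times_PN}-[\Delta_N]$. Let $u_N$ be its push-forward to $N\times N$ and $u_M$ its restriction to $M\times M$. Then $u_Mi^*=i^*u_N$.

The classes $[N\times_PN]$ and $[M]$ are tautological, by \eqref{beauville} in rank one applied to determinants. So $u_N$ is tautological and homologically trivial, hence nilpotent. As $i^*$ is split surjective, $u_M$ is nilpotent too.

Put $\rho=\eta'|_{M\times N}$. Then $i^*\rho=1+u_M$ has an inverse of the form $F(i^*\rho)$, with $F$ an integer polynomial. The correspondence $e=\rho i^*=\eta'\cdot[M\times N]$ is tautological. Thus $eF(e)=\rho F(i^*\rho)i^*$ is a tautological projector whose image is isomorphic to $h(M)$.
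\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{Mtaut} gives $[M]=\Phi$. Parts (1) and (3) now follow from Corollary \ref{lift}.

For (2), we check that the cohomology of the right side contains $B_\sigma$ as a summand for each of its constituents $\sigma$. By Poincar\'e duality, every monomial $\LL^i[X]$ in $\Phi$ has $i+\dim X\le\delta$. Considering weights and Hodge types, we see that
$$B_\sigma=\bigotimes_{i=1}^{r-1}\Lambda^{a_i}V\otimes\LL^j,\qquad 0\le j\le\delta+e,\qquad e=(r-1)g-\sum a_i\le\delta.$$
The lattice $H^*(J^{r-1})$ has these blocks as summands for $j=0$ and $j=e$. So $H^*(J^{r-1}\times\PP^\delta)$ has all of them. Apply Proposition \ref{genus}(2) and Corollary \ref{lift}.
\end{proof}

\section{Degree one cases}

By dualizing and twisting we may take $d=-1$. Then the exponents in the numerator of \eqref{bano} add up to $r-n_s$. Put
$$\omega_n=w_n-w_0,\qquad \nu=\qn1^2,\qquad\varphi(y)=f(w_0+y)=\sum_jc_jy^j.$$
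The pole cancellation in the next proof is an instance of Nekrasov's equations \cite{Ne,BGG}.

\begin{prop}\label{positive}
The character $\overline M$ is a sum, with positive integer coefficients, of monomials $\nu^aw_0^bc_{j_1}\cdots c_{j_{r-1}}$ with $\sum j_i=r-1+b$. All such monomials with $a=b=0$ occur.
\end{prop}
\begin{proof}
We allow $\varphi$ to be any polynomial. Let $\overline N_r$ be the right side of \eqref{bano}. Consider the matrices $D=\mathrm{diag}(v_nz^n)$, $K=(\qn{m+n}^{-1})$ and $K'=(q^{(n-m)/2})$, indexed by $m,n\ge1$. Then
\begin{align*}
\sum_{r\ge1}\overline N_rz^r&=\qn1\sum_{n_1,\dots,n_s}(-1)^{s-1}q^{(n_1-n_s)/2}\frac{\prod v_{n_j}z^{n_j}}{\prod\qn{n_j+n_{j+1}}}\\
&=\qn1\,\partial_\epsilon\log\det\big(1+D(K+\epsilon K')\big)\big|_{\epsilon=0}.
\end{align*}
Expand the determinant in principal minors, indexed by finite sets $S$ of positive integers. Use Cauchy's determinant, and the fact that the entries of the inverse of $(1/(a_i-b_j))$ add up to $\sum(a_i-b_i)$. The minor for $S$ is then $W(S)(1+\epsilon\sum_{n\in S}\qn{2n})$, where
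$$W(S)=\prod_{n\in S}\frac{v_nz^n}{\qn{2n}}\prod_{m<n\in S}\frac{\qn{n-m}^2}{\qn{n+m}^2}.$$
Let $\EE_\varphi$ be the normalized average with weights $W(S)$, and put
$$\cX_S(y)=\prod_{n\in S}\frac{y-\omega_{n-1}}{y-\omega_n},\qquad\xi_\varphi(y)=\EE_\varphi\cX(y).$$
Since $\omega_n-\omega_{n-1}=\qn1\qn{2n}$, we find that $\overline N_r$ is the coefficient of $z^ry^{-1}$ in $\xi_\varphi$, expanded at $y=\infty$.

We claim that each coefficient in $z$ of $\EE_\varphi(\cX^{-1}+zy^{-1}\varphi\cX)$ is a polynomial in $y$. The possible poles are simple and lie at the $\omega_n$. For $n\ge1$ they come from $S\cup\{n+1\}$ in the first term and $S\cup\{n\}$ in the second, where $n,n+1\notin S$. The residues cancel because
$$W(S\cup\{n+1\})=W(S\cup\{n\})\,\frac{z\varphi(\omega_n)}{\omega_n}\frac{\qn{2n}}{\qn{2n+2}}\cX_S(\omega_n)^2.$$
At $\omega_0=0$ they cancel because $W(S\cup\{1\})=W(S)z\varphi(0)\omega_1^{-1}\cX_S(0)^2$ for $1\notin S$. This proves the claim. Writing $[\,\cdot\,]_-$ for the part of negative degree at infinity, we get
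\begin{equation}\label{nek}
\EE_\varphi\cX(x)^{-1}=1-z[x^{-1}\varphi(x)\xi_\varphi(x)]_-.
\end{equation}

Now consider the following series in $y^{-1}$, whose coefficients are polynomials in $x$:
$$H_y(x)=\Big(1-\nu\frac{x+w_0}{y-x}-\nu\frac{x(x+2w_0)}{(y-x)^2}\Big)^{-1}.$$
We have $H_y(\omega_n)=(y-\omega_n)^2/((y-\omega_{n-1})(y-\omega_{n+1}))$, where $\omega_{-1}=0$. By telescoping, replacing $\varphi$ with $\varphi H_y$ multiplies $W(S)$ by $\cX_S(y)$. Hence $\EE_{\varphi H_y}\cX(y)^{-1}=\xi_\varphi(y)^{-1}$, and \eqref{nek} becomes
\begin{equation}\label{rec}
\xi_\varphi(y)=\sum_{k\ge0}\Big(z\big[x^{-1}\varphi(x)H_y(x)\xi_{\varphi H_y}(x)\big]_-\Big|_{x=y}\Big)^k.
\end{equation}

This determines $\xi_\varphi$ order by order in $z$, with coefficients in $\mathbb N[\nu,w_0,c_0,c_1,\dots]$. Each factor $z$ comes with one $c_j$. The recursion is homogeneous if $x,y,z,w_0$ have degree $1$, $\nu$ has degree $0$ and $c_j$ has degree $-j$. Its solution is $1$ when $c_0=0$, so every other monomial is divisible by $c_0=\overline J$. This proves the first assertion.

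For the second, keep only the terms with $k\le1$ and the term $1$ of $H_y$. This leaves the recursion $\xi=1+z[y^{-1}\varphi\xi]_-$. To obtain a given monomial, multiply first by all its factors $c_0y^{-1}$ and then by its other factors $c_jy^{j-1}$. The exponent of $y$ stays negative and ends at $-1$.
\end{proof}

Write $\overline M=\sum b_\mm(q)f_{m_1}\cdots f_{m_{r-1}}$, where $0\le m_1\le\dots\le m_{r-1}\le g$. This is the expansion of $[M]$ in blocks. The exponents of $q$ in a given $b_\mm$ differ by integers. Put
$$|\mm|=\sum_im_i,\qquad D(\mm)=\sum_i(i+\tfrac12)(m_i-1).$$

\begin{lemm}\label{support}
(1) Each coefficient of $\overline M$ as a polynomial in $\overline J,x_0,\dots,x_{g-1}$ is either zero or positive for all real $q>0$. That of $\overline J^a\prod x_{m_i}$ is zero if $\sum(m_i+1)<r-1$.\\
(2) If $|\mm|<r-1$, then $b_\mm=0$. Otherwise $b_\mm$ is positive for all real $q>0$, and its extreme exponents are $\pm D(\mm)$.\\
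(3) If $\sigma$ occurs in a block of type $\mm$, then the type $\mm'$ of $B_\sigma$ satisfies $|\mm'|\ge|\mm|$ and $D(\mm')\ge D(\mm)$.
\end{lemm}
\begin{proof}
For real $q>0$ we have $\nu\ge0$ and $w_0\ge2$. The roots of $T_m$ lie in $(-2,2)$, so its Taylor coefficients at $w_0$ of orders $0,\dots,m$ are positive. Thus $c_j$ is a combination of the $f_m$ with $m\ge j$, with positive coefficients. For $j\ge1$ it is also such a combination of the $x_m$ with $m+1\ge j$. Proposition \ref{positive} now gives (1) and (2), apart from the exponents. It also shows that $b_\mm$ is invariant under $q\mapsto q^{-1}$.

We compute the order of $b_\mm$ at $q=0$. A contribution to \eqref{bano}, divided by $\overline J$, distributes the $r$ numbers $-1,m_1-1,\dots,m_{r-1}-1$ among rows of lengths $n_1,\dots,n_s$. An entry $e$ in position $i\ge0$ of a row contributes $-(i+\frac12)e$ to the order. Within a row, $\sum ie$ is at most the sum of $\max(e,e')$ over pairs of entries, with equality when the row is increasing.

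So the term $s=1$ has order $-D(\mm)$. Any other contribution exceeds this by at least $r-n_s+\sum\max(e,e')$, summed over pairs in different rows. Reorder the rows by decreasing mean, and let their lengths and sums be $n'_j$ and $\epsilon_j$. The last sum is at least $\sum_jn'_j(\epsilon_1+\dots+\epsilon_{j-1})$. Since $\sum\epsilon_j\ge-1$, each proper partial sum is an integer greater than $-1$. Hence the excess is positive.

For (3), consider a weight $(\mu_k)$ of the block of type $\mm$. Each tensor factor contributes at most $1$ to each $\mu_k$. Therefore $\sum_k\max(\mu_k-t,0)\le\sum_{i>t}(g-m_i)$ for all $t\ge0$. For the highest weight of $\sigma$, the left side is $\sum_{i>t}(g-m'_i)$. So $\sum_{i>t}m'_i\ge\sum_{i>t}m_i$ for all $t$, and (3) follows.
\end{proof}

Call a polynomial \emph{gapless} if all its coefficients from the lowest exponent to the highest, in steps of $1$, are positive.

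\begin{proof}[Proof of Theorem \ref{degone}]
By P\'olya's theorem \cite{Po}, a polynomial which is positive for $q>0$ becomes gapless after multiplication by $(1+q)^n$, for all large $n$. With Lemma \ref{support}(1), this proves the first assertion.

By Lemma \ref{support}(2) and (3), for large $n$ the character $(1+q)^n[M]$ is that of a sum of blocks which contains $B_\sigma$ for each of its constituents $\sigma$. By Proposition \ref{genus}(2), all tilting lattices with this character are isomorphic. Apply Corollary \ref{lift}.
\end{proof}

\section{Rank 4 cases}

Write $p_I$ for the divided difference of $p$ at the points $w_i$, $i\in I$. For example, $p_1=p(w_1)$ and $p_{12}=(p_2-p_1)/(w_2-w_1)$.

\begin{prop}
For $r=4$ we have
\begin{equation}\label{four}
\begin{split}
\overline M={}&p_1p_2p_3+\overline J\Big([5]p_2p_{13}+p_1\big(p_{12}+(q-1+q^{-1})p_{23}\big)\Big)\\
&+\overline J^2(q^3+q+1+q^{-1}+q^{-3})p_{123}.
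\end{split}
\end{equation}
\end{prop}
\begin{proof}
Substitute $f(w_i)/\omega_i=p_i+\overline J/\omega_i$ in \eqref{bano}. The coefficient of $\overline J$ is
$$\frac{p_2p_3}{\omega_1}+\frac{p_1p_3}{\omega_2}+\frac{p_1p_2}{\omega_3}-\frac{p_1p_2}{\omega_1}-\frac{p_1^2}{\qn1\qn4}.$$
Since $\omega_2^{-1}+\omega_3^{-1}=(\qn1\qn4)^{-1}$, it equals
$$\frac{p_2(p_3-p_1)}{\omega_1}+\frac{p_1(p_2-p_1)}{\qn1\qn4}+\frac{p_1(p_3-p_2)}{\omega_2},$$
which is the stated expression.

By Lemma \ref{support}(1), the coefficient of $\overline J^3$ vanishes. The coefficient of $\overline J^2$ is a linear form in $p_1,p_2,p_3$ which, by the same lemma, vanishes for $p=1$ and $p=w$. So it is a multiple of $p_{123}$. Its term in $p_3$ is $p_3/(\omega_1\omega_2)$, so the multiple is $[5][6]/([2][3])$, as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank4}]
The divided difference of $T_m$ at $(w_i)_{i\in I}$ is the coefficient of $t^{m-|I|+1}$ in
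$$(1-t^2)\Big/\prod_{i\in I}(1-w_it+t^2).$$
It has nonnegative coefficients, since $(1-t^2)/(1-wt+t^2)=\sum T_m(w)t^m$. For $|I|\ge2$ its exponents are all the sums of $m-|I|+1$ numbers $\pm(i+\frac12)$ with $i\in I$. For $I=\{i,j\}$ it equals $[m]_{j-i}[m]_{i+j+1}$.

In particular, the coefficient of $x_m$ in $p_{12}+(q-1+q^{-1})p_{23}$ is $[m][m]_4+(q-1+q^{-1})[m][m]_6$. For $m=1$ this is $q+q^{-1}$. For $m\ge2$ the factor $(q-1+q^{-1})[m]$ has nonnegative coefficients. Hence $\Phi^-=0$.

Next we show that $b_\mm$ is gapless when $|\mm|\ge3$ and $\mm\ne(0,0,3)$. We use that $p_I$ is the divided difference of $f$ at the points indexed by $I\cup\{0\}$.
\begin{itemize}
\item If $m_1\ge2$, the term $p_1p_2p_3$ contributes $\prod_i[m_i]_i[m_i]_{i+1}$. This has degree $D(\mm)$. It is gapless because $[m_1]_1[m_1]_2$ is gapless with at least four terms.
\item If $m_1\le1\le m_2$ and $m_3\ge2$, the term $[5]\overline Jp_2p_{13}$ contributes a symmetric gapless polynomial of degree $D(\mm)-m_1$. Lemma \ref{support}(2) supplies the extreme terms.
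\item If $m_1=m_2=0$ and $m_3\ge4$, the last term of \eqref{four} gives a gapless polynomial of degree $D(\mm)$.
\item If $\mm=(1,1,1)$, then $D(\mm)=0$.
\end{itemize}

Let $P$ be the sum of blocks with character $[M]$. By Lemma \ref{support}(3), it contains $B_\sigma$ for each of its constituents $\sigma$, except for the two which correspond to $q^{\pm2}f_0^2f_3$ when $g\ge3$. Let $\sigma_0$ be one of these. It occurs once in the summand $B_{\sigma_1}$ of $P$ which corresponds to $q^{\pm2}f_0f_1f_2$. All constituents of $B_{\sigma_1}$ other than $\sigma_1,\sigma_0$ have $|\mm|>3$.

The standard $\mathfrak{sl}_2$-operators
$$\Lambda^{g-1}V\otimes\Lambda^{g-2}V\to\Lambda^gV\otimes\Lambda^{g-3}V\to\Lambda^{g-1}V\otimes\Lambda^{g-2}V$$
give an endomorphism of $B_{\sigma_1}$ which acts as $0$ on $\sigma_1$ and as $3$ on $\sigma_0$. Units lift along surjections of finite $\ZZ_\ell$-algebras. So for every $u\in\widehat\ZZ^\times$ with $u\equiv1\pmod3$, some automorphism of $B_{\sigma_1}\otimes\widehat\ZZ$ acts as $1$ on $\sigma_1$ and as $u$ on $\sigma_0$. These $u$ represent all of $\widehat\ZZ^\times/\{\pm1\}$. By triangularity, the map $\det$ of Proposition \ref{genus} is surjective for $P$. That proposition and Corollary \ref{lift} finish the proof.
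\end{proof}

\section{An obstruction in other degrees}

We now prove Theorem \ref{obstruction}. Put $k=r-d$, so that $2k\ge r+2$ and $g\ge k$. For $l\le g$, let $W_l$ denote the weight space of
$$(\alpha_1\cdots\alpha_l)^{r-2}(\alpha_{l+1}\cdots\alpha_g)^{r-1}.$$
The group $S_l\subset Sp(V)$, which permutes the first $l$ hyperbolic planes, acts on it. Put $e_0=g(r^2-1)-k(2r-1)$. We will show that the $S_k$-lattice
$$\Gamma=W_k(H^{e_0+2}(M))\otimes\mathrm{sgn}^r$$
has no basis which is permuted up to sign.

\subsection{The rank of the lattice}

\begin{lemm}\label{rank}
We have $W_l(H^*(M))=0$ for $l<k$, and $\Gamma$ has rank $k$.
\end{lemm}
\begin{proof}
By \eqref{f} and homogeneity in $f$, the normalized Poincar\'e polynomial of $W_l(H^*(M))$ is the coefficient of $t_1\cdots t_l$ in $\overline N/\overline J$ for $f=\prod(1+t_jw)$. Equivalently, it is the coefficient of $\tau^l/l!$ for $f=e^{\tau w}$. For this $f$ we have $v_n=v_n^0e^{\tau[2n]}$, where $v_n^0$ corresponds to $f=1$, that is, to $\PP^1$.

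Introduce symbols with $E_{n,e}E_{n',e'}=q^{en'-e'n}E_{n+n',e+e'}$. The Harder--Narasimhan recursion is the unique factorization
$$B:=1+\sum_{n\ge1,\,e\in\ZZ}v_nE_{n,e}=\prod_{\mu\text{ decreasing}}A_\mu,\qquad A_\mu=1+\sum_{e/n=\mu}a_{n,e}E_{n,e}.$$
For arbitrary $v_n$, the right side of \eqref{bano} equals $\qn1a_{r,d}$ \cite{Za}. On $\PP^1$ only integer slopes occur, and
$$A_m^0=\sum_{n\ge0}\beta_nE_{n,mn},\qquad\beta_n=q^{n^2/2}\Big/\prod_{i=1}^n(1-q^i).$$

The map $E_{n,e}\mapsto\tau[2n]E_{n,e-1}$ is a derivation. Its exponential $\phi$ takes the series $B$ for $f=1$ to the series $B$ for $f=e^{\tau w}$. Hence the latter is $B_+B_-$, where
$$B_+=\prod_{m\ge1}\phi(A^0_m),\qquad B_-=\prod_{m\le0}\phi(A_m^0).$$
For a given rank and power of $\tau$, the degrees are bounded below in $B_+$ and are nonpositive in $B_-$. So these products, and those obtained by factoring $B_+$ by slopes, converge $q$-adically. By uniqueness, $B$ and $B_+$ have the same factors of positive slope.

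The coefficient of $\tau^lE_{n,e}$ in $B_+$ vanishes for $l<n-e$, and equals $\beta_n[2n]^l/l!$ for $l=n-e$. By Reineke's inversion formula \cite{Re}, the term $a_{r,d}E_{r,d}$ is the sum of the ordered products of $s$ nonconstant terms of $B_+$, with sign $(-1)^{s-1}$, whose total class is $(r,d)$ and whose proper initial parts have slope greater than $d/r$. So $a_{r,d}$ is divisible by $\tau^k$, which proves the first assertion. The coefficient of $\tau^k/k!$ is
$$\sum(-1)^{s-1}\binom k{k_1,\dots,k_s}q^{\sum_{i<j}(n_ik_j-n_jk_i)}\prod_i\beta_{n_i}[2n_i]^{k_i}.$$
Here $\sum(n_i,k_i)=(r,k)$, and every proper final sum $(n',k')$ has $k'/n'>k/r$. In particular $2k'-n'>2n'/r$.

The order of a term with $s\ge2$ exceeds that of the term $s=1$ by $\sum_in_i\sum_{j>i}(2k_j-n_j)$. All the summands with $i<s$ are positive. The first is at least $2$: this is clear if $n_1\ge2$, and if $n_1=1$ then $2n'/r>1$. So the polynomial we want is
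$$\qn1\beta_r[2r]^k(1+O(q^2))=q^{(e_0-\delta)/2}(1+kq+O(q^2)).\qedhere$$
\end{proof}

\subsection{A Mumford relation}

By dualizing, take the bundles to have degree $-d$. Let $b_j\in V$ be the symplectic basis vector of weight $\alpha_j$, and put $\psi_{i,j}=\pi_*(c_i(\cE)b_j)\in H^{2i-1}(M)$. Note that $\psi_{1,j}=0$. Put
$$y_0=\prod_{j\le k}(\psi_{2,j}\cdots\psi_{r-1,j})\prod_{j>k}(\psi_{2,j}\cdots\psi_{r,j})\in H^{e_0}(M).$$
For $1\le j\le k$, obtain $y_j$ from $y_0$ by replacing $\psi_{r-1,j}$ with $\psi_{r,j}$. Let $\Theta$ be the ample generator of $H^2(M)$.

\begin{lemm}\label{lattice}
The lattice $\Gamma$ is generated by $y_1,\dots,y_k$, which $S_k$ permutes, and the invariant element $\Theta y_0$. There is a single relation
$$y_1+\dots+y_k+c\,\Theta y_0=0,\qquad rc\equiv1\pmod k.$$
\end{lemm}
\begin{proof}
By \cite[Theorem 9.11]{AB}, the integral cohomology ring of $N$ is generated by the K\"unneth components of the $c_i(\cE)$ and the Chern classes of $R\pi_*\cE$. It surjects onto $H^*(M)$ by the proof of Proposition \ref{Mtaut}. The even generators are $Sp(V)$-invariant. Inspecting weights and degrees of monomials gives the stated generators of $\Gamma$.

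For a class $F$ of rank $n$, write $c_t(F)=\sum c_i(F)t^{n-i}$. Stable bundles of negative degree have no sections. So $-R\pi_*(\cE\otimes\cP)$ is a vector bundle of rank $rg-k$ on $M\times J$, and its $c_t$ is a polynomial in $t$.

Work rationally, modulo the half of $H^1(J)$ which leaves $c_1(\cP)=\sum b_j\eta_j$, with $\eta_1,\dots,\eta_g$ independent. Then $c_1(\cP)^2=0$. The map $\partial=\pi_*(\,\cdot\,c_1(\cP))$ is a derivation relative to restriction to $o\times M$. So the Grothendieck--Riemann--Roch theorem gives
$$c_t(-R\pi_*(\cE\otimes\cP))=c_t(-R\pi_*\cE)\exp\big(-\partial c_t(\cE)/c_t(\cE_o)\big).$$
Taking the coefficient of $\eta_1\cdots\eta_g$ shows that
$$t^{-k}(1+\kappa t^{-1}+\cdots)\prod_{j=1}^g\sum_i\psi_{i,j}t^{r-i},\qquad\kappa=c_1(-R\pi_*\cE)-g\,c_1(\cE_o),$$
is a polynomial in $t$. Multiply it by $\psi_{2,j}\cdots\psi_{r-2,j}$ for all $j\le k$, and by $\psi_{2,j}\cdots\psi_{r-1,j}$ for all $j>k$. The coefficient of $t^{-1}$ gives $\sum y_j+\kappa y_0=0$.

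By \cite{DN}, $\Theta=c_1(-R\pi_*(\cE\otimes F))$ for a bundle $F$ of rank $r$ with $\chi(E\otimes F)=0$. That is, $\Theta=r\kappa+k\,c_1(\cE_o)$. So $\kappa=c\Theta$ with $rc\equiv1\pmod k$. The group with these generators and this relation is free of rank $k$. By Lemma \ref{rank}, there are no other relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Suppose that $\Gamma$ has a basis permuted up to sign. Rationally $\Gamma$ is the sum of the trivial and standard representations. Its invariants are $\ZZ\Theta y_0$. They do not split off, since an invariant linear form with value $1$ on $\Theta y_0$ would force $k\mid c$. So the action on the basis is transitive, and the existence of an invariant vector allows us to remove the signs.

A stabilizer then has index $k$ and fixes a nonzero vector of the standard representation. So it is conjugate to $S_{k-1}$, and the basis $u_1,\dots,u_k$ is permuted in the usual way. We have $\sum u_j=\pm\Theta y_0$. Both $u_1$ and $y_1$ generate the $S_{k-1}$-invariants of $\Gamma/\ZZ\Theta y_0$. Hence $u_j=\pm y_j+n\Theta y_0$, with the sign and $n$ independent of $j$. Summing gives $c\equiv\pm1$, and so $d\equiv r\equiv\pm1\pmod k$. This contradicts $2\le d\le k-2$.

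On the other hand, $H^*(J)$ is a sum of blocks. So is $H^*(C_n)$, by Macdonald's formula and Proposition \ref{genus}(2). For a block, $W_k$ has a basis of monomials which is permuted up to sign. This proves the first assertion.

For the second, it suffices to show that $W_k(H^{e_0+2}(\Phi^-))=0$. A monomial of $\Phi$ is a twist of a variety with $r-1$ factors, of dimensions $g-m_i$. Its space $W_l$ is zero for $l<|\mm|$. For $l=|\mm|$ it lies in a single degree and equals $P^\mm\otimes\mathrm{sgn}^r$. The characters of the permutation modules $P^\mm$ are linearly independent. By Lemma \ref{rank} and induction on $l$, no monomial with $|\mm|<k$ occurs in $\Phi$. Since $\Gamma_\QQ\cong P^{(k-1,1)}_\QQ$, just one monomial contributes to $W_k$ in degree $e_0+2$, and its coefficient is $+1$.
\end{proof}

\section{Final remarks and discussions}

\subsection{The conjecture at a prime}

Each $[C_n]$ is a polynomial in $\LL,[C_1],\dots,[C_{g-1}],[J]$ with nonnegative coefficients \cite[Proposition 1.6]{GL}. So Conjecture \ref{GLconj} holds rationally for one very general curve if and only if $\Phi^-=0$. By Theorem \ref{main}, it then holds over $\ZZ_{(\ell)}$ for every $\ell$ and every pointed curve of that genus, in any characteristic. We do not claim that $\Phi^-$ always vanishes.

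\subsection{The remaining degrees}

Up to duality and twisting, Theorem \ref{obstruction} covers every degree with $d\not\equiv\pm1$ and $2d\not\equiv\pm1\pmod r$. The conjecture can therefore hold over $\ZZ$ in all genera only in the two remaining families. We have not decided whether one can take $n=0$ in Theorem \ref{degone} for all $r$, or whether that theorem extends to other degrees.

\end{document}
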